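\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ul}{\underline}
\newcommand{\hb}{\ul h}
\newcommand{\pb}{\ul p}
\newcommand{\Lb}{\ul L}
\newcommand{\Db}{\ul D}
\newcommand{\Hb}{\ul H}
\newcommand{\chib}{\ul\chi}
\newcommand{\etab}{\ul\eta}
\newcommand{\bc}{\check\beta}
\newcommand{\sig}{\check\sigma}
\newcommand{\gr}{\mathring\gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Semi-global spacetimes with null singularities\\ from large data without decay}
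\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Einstein vacuum equations in a strip of uniform width along a complete outgoing null cone. The data may be large, and the outgoing shear need not decay faster than the scale-invariant rate $1/v$. We require the expansion to dominate the inverse square of the angular length scale by a factor $v^a$ with $a>0$, and we show that the theorem is false for $a=0$. The ingoing shear may blow up at essentially any rate that does not collapse the ingoing cone, and it need not be integrable. Its singularity is propagated along the whole strip. This removes the smallness, decay and bounded variation assumptions from the semi-global construction of weak null singularities by Angelopoulos.
\end{abstract}

\section{Introduction}

This article is about the Einstein vacuum equations
\begin{equation}\label{einstein}
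R_{\mu\nu}(g)=0
\end{equation}
with data on two null hypersurfaces that meet in a sphere: an outgoing one $H_0$, with affine parameter $v\in[1,\infty)$, and an ingoing one $\Hb_1$, with affine parameter $u\in[0,U)$. We ask when the solution exists in the entire strip $0\le u<U$, $1\le v<\infty$, even though the data may blow up as $u\to U$.

The first main theorem of Angelopoulos \cite{Ang} gives such a solution when the shears $\hat\chi$ and $\hat\chib$ satisfy
\begin{equation}\label{old}
\int_1^\infty\big(\|\hat\chi\|_\infty+v\|\hat\chi\|_\infty^2\big)\,dv\ll1,\qquad \int_0^U\|\hat\chib\|_\infty\,du\ll1 .
\end{equation}
It also assumes a weighted $L^2$ bound for $\hat\chib$, and decay of the torsion and the curvature. We show that none of the integrals in \eqref{old} has to be small, or even finite. Here are informal versions of our results; the precise ones are in Section \ref{sec:thm}.

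\begin{theorem}
Let $\ell(v)$ be a length scale that grows no faster than the distances between the generators of $H_0$. Assume that:

i) on $H_0$, $v\chi$ is bounded in the mean square on dyadic intervals, and $\ell^2\tr\chi\gtrsim v^a$ for some $a>0$;

ii) on $\Hb_1$, $\int_0^U(U-u)\|\chib\|_\infty^2\,du<\infty$;

iii) the angular derivatives of $\chi$ (at the scale $\ell$) and of $\chib$ grow at most at a fixed polynomial rate.

If $U$ is small in terms of these bounds, then \eqref{einstein} has a unique solution in the whole strip, and all its outgoing cones are complete and expanding. If $\hat\chib\notin L^r_u$ for a given $r<2$, then every ingoing cone ends in a curvature singularity at $u=U$.
\end{theorem}

\begin{theorem}
The existence statement fails for $a=0$, even with Minkowskian data on $\Hb_1$.
\end{theorem}

For example, the first theorem applies to data with
\begin{equation}\label{profiles}
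|\hat\chi|=\frac{\varsigma\varphi(\theta)}{v}\quad\Big(\varsigma<\frac12\Big),\qquad
|\hat\chib|\sim\frac{\varphi(\theta)}{(U-u)\big(1+\log\frac U{U-u}\big)^q}\quad\Big(q>\frac12\Big),
\end{equation}
where $0\le\varphi\le1$ is a bump function. The constructions of \cite{Ang,Luk2} need $q>1$. For $q\le1$ the metric of the spheres degenerates at the singularity, which is therefore stronger than a weak null singularity. For $q\le\frac12$ the area element of $\Hb_1$ itself tends to zero. So $q>\frac12$ is the full range for singularities with non-collapsing cross-sections.

\subsection{Historical remarks}
Local existence for the characteristic problem is due to Rendall \cite{Ren} and Luk \cite{Luk1}. Li and Zhu obtained a uniform strip along a complete cone for large regular data, first with the decay of Christodoulou and Klainerman \cite{CK,LZ1}, and then with $\hat\chi=o(v^{-3/2})$ \cite{LZ2}. Slower decay has been reached for \emph{small} data in work on the stability of Minkowski space, where the region constructed is much larger than ours. See Luk, Oh and Warnick \cite{LOW}, and, for the borderline rate $\hat\chi=O(\epsilon/v)$, Shen \cite{Sh1,Sh2}.

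Luk and Rodnianski \cite{LR1,LR2} introduced renormalized curvature estimates in order to construct impulsive waves. Luk \cite{Luk2} developed them into a local construction of weak null singularities, and \cite{Ang} is the semi-global version of that work. More recent results concern the formation of such singularities in black holes \cite{DL,LS} and the Einstein--Vlasov system \cite{SSW}. In these works the metric is continuous up to the singularity.

We borrow three ideas. The renormalized Bianchi pairs are those of \cite{LR2,Luk2}. The recovery of top order derivatives from mass aspect functions and Hodge systems goes back to \cite{CK}. From the work of Rodnianski and Speck \cite{RS} and of Fournodavlos, Rodnianski and Speck \cite{FRS} on big bang singularities we take the following strategy: combine sharp low order bounds with high order energies whose growth rate does not depend on the number of derivatives.

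\subsection{Motivation}
Our hypotheses are suggested by the Raychaudhuri equation.

i) If $\tr\chi>0$ on $H_0$, then along each generator $\int_V^\infty|\chi|^2dv\le\tr\chi(V)\lesssim1/V$. The bound that we impose on $v\chi$ only asks that this hold with the supremum over the sphere inside the integral.

ii) Along each generator of $\Hb_1$,
\[
\log\frac{\sqrt{\det\gamma}(u)}{\sqrt{\det\gamma}(0)}=u\tr\chib(0)-\int_0^u(u-u')|\chib|^2\,du' .
\]
So our ingoing hypothesis is, in the same uniform sense, the statement that $\Hb_1$ does not collapse.

iii) Passing from $H_0$ to $H_u$ changes the expansion by roughly $u\ell^{-2}$. Thus $\ell^2\tr\chi$ measures how wide a strip can remain untrapped.

We do not obtain everything in \cite{Ang}. We use more than the four angular derivatives used there, although we allow them to grow. Our data are smooth for $u<U$, so we do not treat impulsive waves. Finally, we make no claim about radiation fields or the Bondi mass in this generality.

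\subsection{Outline of the paper}
Sections \ref{sec:dnf}--\ref{sec:norms} fix the gauge, the equations and the notation, and Section \ref{sec:thm} states the results. Section \ref{sec:data} treats the constraints and the examples \eqref{profiles}. Section \ref{sec:basic} collects some inequalities. The three theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3}.

\section{Double null foliation and coordinate system}\label{sec:dnf}

On $[0,U)\times[1,\infty)\times\mathbb S^2$ we look for a metric
\begin{equation}\label{metric}
g=-2\Omega^2(du\otimes dv+dv\otimes du)+\gamma_{AB}(d\theta^A-b^Adv)\otimes(d\theta^B-b^Bdv).
\end{equation}
The level sets of $u$ and $v$ are $H_u$ and $\Hb_v$, and $S_{u,v}=H_u\cap\Hb_v$. We normalize $\Omega=1$ on $H_0\cup\Hb_1$ and $b=0$ on $H_0$. The unit round metric is $\gr$.

\emph{Data} consist of smooth metrics $\gamma$ on the spheres of $H_0\cup\Hb_1$ and a smooth 1-form $\zeta$ on $S_{0,1}$. The tensors $\chi=\frac12\partial_v\gamma$ on $H_0$ and $\chib=\frac12\partial_u\gamma$ on $\Hb_1$ must satisfy
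\[
\partial_v\tr\chi=-|\chi|^2,\qquad \partial_u\tr\chib=-|\chib|^2 .
\]
We use the following theorem of Luk \cite{Luk1}, which builds on \cite{Ren}.

\begin{theorem}\label{local}
Given data on compact pieces $\{1\le v\le V\}$ of $H_0$ and $\{0\le u\le u_1\}$ of $\Hb_1$, there are $u_2>0$ and a unique smooth vacuum metric \eqref{metric} on $[0,u_2]\times[1,V]\times\mathbb S^2$ attaining them. The width $u_2$ and the norms of the solution are controlled by the norms of the data.
\end{theorem}

It is convenient to use logarithmic variables. Set
\[
\tau=\log\frac U{U-u},\qquad s=\log v,\qquad t=\tau+s+\log\frac1U=\log\frac v{U-u},
\]
\[
L=v(\partial_v+b)=\partial_s+vb,\qquad \Lb=(U-u)\partial_u=\partial_\tau,\qquad w=(U-u)v\,\Omega^2 .
\]
Then $g(L,\Lb)=-2w$. We always take $U$ so small that $t\ge1$.

\section{Connection and curvature coefficients}

Let $\nabla$ and $K$ be the connection and the Gauss curvature of $\gamma$. Let $D,\Db$ be the projected Lie derivatives along $L,\Lb$, and let $\nabla_L,\nabla_{\Lb}$ be the projected covariant derivatives. The Ricci coefficients $\chi,\chib,\eta,\etab$ refer to the null pair $\Omega^{-1}(\partial_v+b)$, $\Omega^{-1}\partial_u$, as in \cite[Chapter 1]{Chr}. On $S_{0,1}$ we have $\eta=-\etab=\zeta$. We work with
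\[
h=\tfrac12D\gamma=v\Omega\chi,\qquad \hb=\tfrac12\Db\gamma=(U-u)\Omega\chib,\qquad p=\tr h,\qquad \omega=L\log w,
\]
\[
\bc=\dv h-\nabla p,\qquad \sig=\curl\eta=\varepsilon^{AB}\nabla_A\eta_B,\qquad \mu=K-\dv\eta .
\]
A hat denotes the trace-free part, and $\psi$ stands for either $\eta$ or $\etab$. The \emph{mirror image} of a formula is obtained by exchanging underlined and plain symbols, and $s$ with $\tau$. This defines $\pb,\ul\omega,\ul\bc,\ul\mu$. Note that $\curl\etab=-\sig$.

\section{The equations}

The null structure equations \cite[Chapter 1]{Chr} are invariant under reparametrizations of $u$ and of $v$. After the curvature is eliminated by the Gauss and Codazzi equations, they read
\begin{align}
\nabla_{\Lb}\hat h+\tfrac12\pb\,\hat h+\tfrac12p\,\hat\hb&=w(\nabla\hat\otimes\eta+\eta\hat\otimes\eta),\label{e1}\\
\Lb p+p\,\pb&=2w(\dv\eta+|\eta|^2-K),\label{e2}\\
Lp&=\omega p-|h|^2,\label{e3}\\
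D\eta&=\bc+p\,\etab,\label{e4}\\
\Lb\omega&=2w(K+2\eta\cdot\etab-|\etab|^2)-\hat h\cdot\hat\hb+\tfrac12p\,\pb,\label{e5}\\
\eta+\etab=\nabla\log w,\qquad [\Lb,L]&=2w(\eta-\etab)^\sharp .\label{e6}
\end{align}
The mirror image of each equation in this section also holds, and we use it under the same number.

Write $*$ for a linear combination of contractions. For a covariant tensor $\phi$,
\begin{equation}\label{comm}
[D,\nabla]\phi=\nabla h*\phi,\qquad [\nabla,\nabla]\phi=K*\phi,\qquad
[\nabla_L,\nabla_A]\phi=-h_A{}^B\nabla_B\phi+\nabla h*\phi .
\end{equation}
Since $D\gamma^{-1}=-2h^\sharp$, if $\phi$ has rank $j$ and $h\ge\kappa\gamma$, then
\begin{equation}\label{norm}
L|\phi|^2\le2\phi\cdot D\phi-2j\kappa|\phi|^2 .
\end{equation}
The variation formula for the Gauss curvature and \eqref{e4} give
\begin{align}
DK&=\dv\bc-pK,\qquad D\sig=\curl\bc+\curl(p\etab)-p\sig,\label{eK}\\
D\mu&=-pK-\dv(p\etab)+2\dv(h\cdot\eta)-\nabla p\cdot\eta .\label{emu}
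\end{align}
Equations \eqref{e1} and \eqref{e2} combine to
\[
\Db h_{AB}=w(\nabla_A\eta_B+\nabla_B\eta_A+2\eta_A\eta_B-K\gamma_{AB})+h*\hb .
\]
Applying $\dv-\nabla\tr$ to this, we get
\begin{equation}\label{ebeta}
\Db\bc_A=w(\nabla_AK+\varepsilon_{BA}\nabla^B\sig)+w\,\psi*(\nabla\psi,\psi*\psi,K)+\nabla h*\hb+h*\nabla\hb .
\end{equation}

\section{Definition of norms}\label{sec:norms}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms on a sphere, taken with respect to its own metric $\gamma$. Given a non-negative $y\in L^2(0,\infty)$, put
\[
Y(\tau)=1+\int_0^\tau y .
\]
Since $Y(\tau)\le Y(T)+\tau^{1/2}\|y\|_{L^2(T,\infty)}$ for every $T$, we have
\begin{equation}\label{Y}
Y(\tau)^2=o(\tau)\qquad\text{as }\tau\to\infty .
\end{equation}
Constants $C,c>0$ depend only on the parameters in the hypotheses below. In particular, they do not depend on $U$.

We write $f\prec f'$ if for every $\vartheta>0$ there is such a constant $C_\vartheta$ with $f\le C_\vartheta e^{\vartheta t}f'$. By \eqref{Y}, $e^{CY^2}\prec1$.

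\section{The main theorems}\label{sec:thm}

Fix $a\in(0,1]$, constants $M,M_0,M_1,\dots$ and a non-negative $y\in L^2(0,\infty)$. We assume that the data satisfy the following, for some positive locally Lipschitz function $\ell(v)$ with $\ell(1)=1$.
\begin{itemize}
\item[(A1)] On $H_0$: $\int_V^{2V}v\|\chi\|_\infty^2\,dv\le M$ for all $V\ge1$.
\item[(A2)] On $H_0$: $\chi\ge(\ell'/\ell)\gamma$ and $\ell^2\tr\chi\ge v^a/M$.
\item[(A3)] On $\Hb_1$: $(U-u)\|\chib\|_\infty\le y(\tau)$.
\item[(A4)] For all $k\ge1$:
\[
\int_1^\infty\|(\ell\nabla)^k\chi\|_{L^\infty(S_{0,v})}^2\,dv+\int_0^U(U-u)^2\|\nabla^k\chib\|_{L^\infty(S_{u,1})}^2\,du\le M_k .
\]
\item[(A5)] On $S_{0,1}$: $M^{-1}\gr\le\gamma\le M\gr$, and $|\nabla^k(K,\zeta,\tr\chi,U\tr\chib)|\le M_k$ for all $k\ge0$.
\end{itemize}
Note that (A3) gives $\int_0^U(U-u)\|\chib\|_\infty^2du\le\|y\|_{L^2}^2$.

\begin{theorem}\label{main}
There is $\epsilon>0$, depending only on $a$, $M$, $y$ and finitely many $M_k$, with the following property. If $U\le\epsilon$, then all data satisfying (A1)--(A5) are attained by a unique smooth vacuum metric \eqref{metric} on $[0,U)\times[1,\infty)\times\mathbb S^2$. It obeys
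\[
C^{-1}\le\frac{\Omega\tr\chi(u,v,\theta)}{\tr\chi(0,v,\theta)}\le C,\qquad
C^{-1}\le\frac{\det\gamma(u,v,\theta)}{\det\gamma(0,v,\theta)}\le C,
\]
\[
|\log\Omega|\le CY(\tau)^2,\qquad \int_0^u\|\Omega\chib\|_\infty\,du'\le Cv^{-c}Y(\tau).
\]
Every $H_u$ is future complete, and the area of its sections tends to infinity.
\end{theorem}

\begin{theorem}\label{sing}
Let $1\le r<2$, and let $\epsilon$ depend also on $r$. For each $v\ge1$ there is a homeomorphism $\Theta_v$ of $\mathbb S^2$ with the following property. If
\[
\int_0^U|\hat\chib|^r(u,1,\theta)\,du=\infty,
\]
then the generator $\Theta_v(\theta)$ of $\Hb_v$ has finite affine length. Along it, in the affine normalization, the expansion tends to $-\infty$, the shear is not square integrable, and the curvature component $\ul\alpha$ is not integrable.

If $y\in L^1$, then $g$ extends continuously to $u=U$.
\end{theorem}

\begin{theorem}\label{sharp}
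There are $M$, $(M_k)$ and $y$ such that for every $U\in(0,\frac12]$ the following holds. There exist data, Minkowskian on $\Hb_1$ and satisfying (A1)--(A5) with $a=0$, which admit no smooth vacuum development \eqref{metric} on $[0,U)\times[1,\infty)\times\mathbb S^2$ with all $H_u$ future complete.
\end{theorem}

\begin{remark}
The number $\epsilon$ depends on $y$ only through $\|y\|_{L^2}$ and the rate in \eqref{Y}. It is therefore uniform on bounded subsets of $L^1\cap L^2$. We do not know whether it is uniform on bounded subsets of $L^2$.

The weighted ingoing norms of \cite{Ang} bound $y$ in $L^1\cap L^2$, because their weight $\mathrm w$ is decreasing and so $U-u\le\mathrm w^2(u)\int\mathrm w^{-2}$. In an affine foliation, the outgoing assumptions of \cite{Ang} give (A1) and (A2) with $\ell\simeq v$ and $a=1$. Ingoing data that are smooth on a closed interval satisfy our hypotheses with $y=e^{-\tau}$ once $U$ is small.
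\end{remark}

The proof of Theorem \ref{main} rests on a comparison of rates. The right sides of \eqref{e1} and \eqref{e2} have size $w/\ell^2$, which by (A2) is exponentially small in $t$. Without them the two equations form a $1+1$ dimensional system. We estimate this system and its first angular derivative with losses that are at most $e^{CY^2}$, hence subexponential. We then show that the energy at order $N$ grows at most like $e^{At}$, with $A$ independent of $N$. For large $N$, interpolation closes the argument.

\section{Characteristic initial data}\label{sec:data}

Define
\[
m_0(s)=1+\|h\|_\infty\ \text{ and }\ p_{\min}(s)=\min p\quad\text{on }H_0,\qquad
z(\tau)=e^{-a\tau/2}+\|\pb\|_\infty\quad\text{on }\Hb_1 .
\]
By (A1), $\int_s^{s+1}m_0^2\le C$. On $H_0$ we have $\partial_sp=p-|h|^2$, so $p(s)\le\int_s^{s+1}(2p+|h|^2)\le C$. Together with (A2) this gives
\begin{equation}\label{ell}
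\frac{v^{1+a}}{M\ell^2}\le p_{\min}\le C,\qquad s-C\le2\log\ell\le\int_0^sp_{\min}\le Cs .
\end{equation}
On $\Hb_1$ we have $\partial_\tau\pb=-\pb-|\hb|^2$, that is,
\begin{equation}\label{duhamel}
\pb(\tau)=e^{-\tau}\pb(0)-\int_0^\tau e^{-(\tau-\tau')}|\hb|^2\,d\tau' .
\end{equation}
Hence $\|z\|_{L^1}+\|z\|_{L^\infty}\le C$.

\begin{proposition}\label{data}
For every $k\ge0$ we have on $H_0$
\[
\int_0^s\|(\ell\nabla)^kh\|_\infty^2\,ds'\prec1,\qquad \ell^{k+1}|\nabla^k\psi|+\ell^{k+2}|\nabla^kK|+\ell^k|\nabla^k\pb|\prec1 .
\]
The mirror images hold on $\Hb_1$, where $\ell=1$.
\end{proposition}

\begin{proof}
By (A4), $\int_0^s\|(\ell\nabla)^nh\|_\infty^2\le M_ne^t$. By \eqref{LK} below and H\"older's inequality, the first integral is at most $C_n(1+s)e^{kt/n}$ for every $n>k$. This proves the first claim.

On $H_0$ we have $\etab=-\eta$ and $w=Uv\le C\ell^2$. By \eqref{e4}, \eqref{eK} and \eqref{e2}, each of $\phi=\eta,K,\pb$ solves an equation $D\phi+p\phi=f$, with
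\[
f=\bc,\qquad f=\dv\bc,\qquad f=2w(\dv\etab+|\etab|^2-K),
\]
respectively. Commuting gives
\[
D\nabla^k\phi+p\nabla^k\phi=\nabla^kf+\sum_{i=1}^k\nabla^ih*\nabla^{k-i}\phi .
\]
We have $h\ge(\partial_s\log\ell)\gamma$ and $p\ge\max(0,2\partial_s\log\ell)$. So by \eqref{norm}, the $L$ derivative of each weighted quantity in the statement is at most the correspondingly weighted right side. The bounds follow by induction on $k$, for $\eta$, $K$ and $\pb$ in this order.

On $\Hb_1$ the argument is the same. There the terms with undifferentiated $\hb$ contribute a Gr\"onwall factor $e^{C_kY}\prec1$.
\end{proof}

\paragraph{Examples.}
Let $\Xi$ be a trace-free $\gr$-symmetric endomorphism field with $|\Xi|=1$, defined on a disc, and let $0\le\varphi\le1$ be supported in that disc. On either cone take
\[
\gamma=\Phi^2\,\gr\exp(f\varphi\,\Xi),
\]
where $f$ is a function of $s$ or of $\tau$ with $f(0)=0$. On $S_{0,1}$ take $\Phi=1$, $\zeta=0$ and $\tr\chi=-\tr\chib=2$. The shear $\hat h$ (or $\hat\hb$) has norm $\frac12|f'|\varphi$, and $\Phi$ is determined by \eqref{e3}.

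On $H_0$ let $f'=2\varsigma$ with $0<\varsigma<\frac12$. From $\partial_sp=p-\frac12p^2-|\hat h|^2$ we get $1+\sqrt{1-2\varsigma^2}\le p\le2$. The eigenvalues of $h$ are therefore at least
\[
\kappa=\tfrac12\big(1+\sqrt{1-2\varsigma^2}-\sqrt2\,\varsigma\big)>\tfrac12 .
\]
So (A1) and (A2) hold with $\ell=v^\kappa$ and $a=2\kappa-1$.

On $\Hb_1$ let $f'=(1+\tau)^{-q}$ with $q>\frac12$. From $\partial_\tau\pb=-\pb-\frac12\pb^2-|\hat\hb|^2$ we get $-1\le\pb\le0$, and then $|\pb|\le C(1+\tau)^{-2q}$. So (A3) holds with $y=C(1+\tau)^{-q}$.

It remains to check (A4). The linearizations of the two Riccati equations have non-positive coefficients. Hence the coordinate angular derivatives of $p$, $\pb$ and $\log\Phi$ grow at most polynomially in $s$ or $\tau$. A $\gr$-orthonormal eigenframe of $\Xi$ diagonalizes $\gamma$ and $h$. The $\gamma$-lengths of its vectors are at least $\ell$ on $H_0$ and at least $e^{-o(\tau)}$ on $\Hb_1$. Computing in the normalized frame, we find
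\[
\ell^k|\nabla^kh|\le C_k(1+s)^{C_k},\qquad |\nabla^k\hb|\le C_ke^{o(\tau)},
\]
and (A4) follows. These are the data \eqref{profiles}. For $q\le1$ we have $f\to\infty$ on $\Hb_1$, so $\gamma$ has no limit as $u\to U$.

\section{Basic inequalities}\label{sec:basic}

The geometry of our spheres may degenerate, so we need inequalities with little or no dependence on the metric.

\begin{proposition}
Let $\phi$ be a tensor on $(\mathbb S^2,\gamma)$ and let $0\le k\le n$. With constants depending only on $n$ and the rank of $\phi$,
\begin{align}
\|\nabla^k\phi\|_{L^{2n/k}}&\le C\|\phi\|_\infty^{1-k/n}\|\nabla^n\phi\|^{k/n},\label{Ham}\\
\|\nabla^k\phi\|_\infty&\le C\|\phi\|_\infty^{1-k/n}\|\nabla^n\phi\|_\infty^{k/n},\label{LK}\\
\|\phi\|_\infty&\le C\Gamma^C\sum_{j\le2}\|\nabla^j\phi\|\qquad\text{if }\Gamma^{-1}\gr\le\gamma\le\Gamma\gr,\label{Sob}\\
\|\nabla\phi\|^2&\le2\|\dv\phi\|^2+2\|\curl\phi\|^2+C\int|K||\phi|^2 .\label{Boch}
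\end{align}
In \eqref{Boch}, $\dv$ and $\curl$ act on the last index. The $\curl$ term can be omitted if $\phi$ is symmetric and trace-free in its last two indices.
\end{proposition}

\begin{proof}
Inequality \eqref{Ham} is \cite[Corollary 12.6]{Ham}. For \eqref{LK} with $k=1$ and $n=2$, apply Landau's inequality along geodesics in a parallel frame; the general case follows by iteration. For \eqref{Sob}, apply the scalar embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$ of $\gr$ to $|\phi|$ and $|\nabla\phi|$. Inequality \eqref{Boch} is the usual integration by parts.
\end{proof}

Let $Q=[0,\tau_*]\times[0,s_*]$, and let $t_*,Y_*$ be the values of $t,Y$ at its upper corner. In the next statement $\prec$ refers to $t_*$. This loses nothing, because every point is the upper corner of its own rectangle.

\begin{proposition}\label{goursat}
Let $X,\ul X\ge0$ be Lipschitz on $Q\times\mathbb S^2$ and satisfy
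\begin{align*}
\Lb X&\le\ul d(\tau)X+\phi_1(s)\ul\phi_1(\tau)\ul X+f(\tau,s),\\
L\ul X&\le d(s)\ul X+\phi_2(s)\ul\phi_2(\tau)X+\ul f(\tau,s),
\end{align*}
with non-negative coefficients and sources. Put $X_0(s)=\sup_\theta X(0,s,\theta)+\int_0^{\tau_*}f\,d\tau$, and define $\ul X_0(\tau)$ as its mirror image. Suppose that $X_0,\ul X_0,\phi_i,\ul\phi_i$ have $L^2$ norms $\prec1$, and that
\[
\int d+\int\ul d+\int\phi_1\phi_2\int\ul\phi_1\ul\phi_2\le CY_*^2 .
\]
Then $X\prec X_0+\phi_1$ and $\ul X\prec\ul X_0+\ul\phi_2$.
\end{proposition}

\begin{proof}
Multiplying both unknowns by $\exp(-\int_0^sd-\int_0^\tau\ul d)$, we may assume $d=\ul d=0$. Let $x(\tau)=\sup_{s,\theta}\ul X$ and $I(\tau)=\int_0^\tau\ul\phi_1x$. Integrating along $\Lb$ and then along $L$, we get
\[
X\le X_0+\phi_1I,\qquad x\le\ul X_0+\ul\phi_2\Big(\int\phi_2X_0+I\int\phi_1\phi_2\Big).
\]
Gr\"onwall's inequality gives $I\prec1$, and the claim follows.
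\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:p1}

Fix $0<\delta\le a/10$ and set
\[
\varrho=\ell e^{-\delta t},\qquad \lambda=w/\varrho^2 .
\]
Let $0<\nu\le1$. Suppose that a smooth solution exists over $Q$ and satisfies the bootstrap assumptions
\begin{equation}\label{boot}
p\ge0,\qquad|\log\Omega^2|\le\delta t,\qquad
\sum_{k\le2}\varrho^{k+1}|\nabla^k\psi|+\sum_{k\le1}\varrho^{k+2}|\nabla^kK|\le\nu .
\end{equation}
We will choose first an integer $N$, then $\nu$, and finally $\epsilon$. Constants $C$ depend on neither $N$ nor $\nu$.

Let $\cR$ denote any term of the form $w\nabla\psi$, $w\psi*\psi$ or $wK$. By \eqref{ell} and \eqref{boot},
\begin{equation}\label{err}
|\cR|+\varrho|\nabla\cR|\le C\lambda,\qquad
\lambda\le Mp_{\min}(U-u)^{1-3\delta}v^{3\delta-a}\le Mp_{\min}e^{-7at/10}.
\end{equation}

\textbf{Ricci coefficients, 1. $p$ and $\pb$:}
Since $L\pb=-p\pb+\cR$ and $p\ge0$, we have $|\pb|\le Cz(\tau)$. Thus $\int|\pb|\,d\tau\le C$. Now integrate $\Lb p=-\pb p+\cR$, using $\int|\cR|\,d\tau\le CU^{a/2}p_{\min}$. For small $U$ we obtain
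\begin{equation}\label{p}
C^{-1}p(0,s,\theta)\le p(\tau,s,\theta)\le Cp(0,s,\theta).
\end{equation}
In particular $p_{\min}/C\le p\le C$. By \eqref{ell}, along any outgoing generator
\[
\int_{s'}^sp\ge C^{-1}\max(0,\,s-Cs'-C).
\]
Hence for every $\vartheta>0$ there is $c\in(0,\vartheta]$ such that
\begin{equation}\label{kernel}
\exp\Big(-\frac12\int_{s'}^sp\Big)\le Ce^{-cs+\vartheta s'}\qquad(0\le s'\le s).
\end{equation}
Taking $\vartheta=a/4$ and returning to the equation for $\pb$, we find $|\pb|\le Cz\,e^{-c_1s}$ for some $0<c_1\le a/4$.

\textbf{Ricci coefficients, 2. $\hat h$, $\hat\hb$, $\omega$ and $\ul\omega$:}
Let $c$ be given by \eqref{kernel} with $\vartheta=c_1/2$, and set $\bar y(\tau)=\sup_{s\le s_*}e^{cs}\|\hat\hb\|_\infty$. Equation \eqref{e1} gives
\[
|\hat h|\le C\Big(m_0(s)+e^{-cs}\int_0^\tau\bar y\Big).
\]
Insert this into the mirror image of \eqref{e1}, and use \eqref{kernel} and the bound for $\pb$. The result is
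\[
\bar y\le Cy+Cz\Big(1+\int_0^\tau\bar y\Big).
\]
As $z\in L^1$, Gr\"onwall's inequality yields $\int_0^\tau\bar y\le CY$. Therefore
\begin{equation}\label{h0}
|h|\le C(m_0+e^{-cs}Y),\qquad|\hb|\le e^{-cs}\ul d,\qquad \ul d(\tau):=C(y+zY).
\end{equation}
Here $\int_0^\tau\ul d\le CY$ and $\int_0^\tau\ul d^2\le CY^2$.

Next, \eqref{e1} and \eqref{e2} give $|\nabla_{\Lb}h|\le C(|\pb||h|+p|\hb|+|\cR|)$. Integrating from $H_0$, we see that the convexity in (A2) is almost preserved:
\begin{equation}\label{convex}
h\ge(\partial_s\log\ell-d)\gamma,\qquad d(s):=Ce^{-cs}(m_0+Y_*),\qquad\int d\le CY_* .
\end{equation}
Finally, $\omega=1$ on $H_0$ and $\ul\omega=-1$ on $\Hb_1$. So \eqref{e5} gives
\begin{equation}\label{om}
|\omega-1|\le Ce^{-cs}(m_0+Y)Y,\qquad|\ul\omega+1|\le C\ul d\,Y .
\end{equation}

\textbf{Metric components:}
Since $L\log\Omega^2=\omega-1$, we have
\begin{equation}\label{Om}
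|\log\Omega^2|\le CY^2 .
\end{equation}
By \eqref{Y}, this is at most $\delta t/2$ for small $U$. Together with \eqref{p}, this improves the first two assumptions in \eqref{boot}.

Integrating $h$ along $H_0$ and then $\hb$ along $\Lb$ gives $e^{-Ct}\gr\le\gamma\le e^{Ct}\gr$. Also $e^{-Ct}\le\varrho\le e^{Ct}$ by \eqref{ell}. So \eqref{Sob}, written with $\varrho\nabla$ in place of $\nabla$, holds with a constant $Ce^{Ct}$.

\textbf{Ricci coefficients, 3. $\nabla h$, $\nabla\hb$, $\eta$ and $\etab$:}
Let
\[
m_1(s)=m_0+\ell\|\nabla h\|_\infty\ \text{ on }H_0,\qquad \ul m_1(\tau)=1+y+\|\nabla\hb\|_\infty\ \text{ on }\Hb_1 .
\]
Their $L^2$ norms are $\prec1$ by Proposition \ref{data}. We claim that
\begin{equation}\label{first}
\ell|\nabla h|\prec m_1,\qquad\ell|\nabla\hb|\prec\ul m_1,\qquad\ell|\psi|\prec1 .
\end{equation}
We apply Proposition \ref{goursat} three times. Note that $\ell|\nabla\cR|\le C$ by \eqref{err}.

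First take $X=\ell|\nabla p|$ and $\ul X=\ell|\nabla\pb|$. Differentiate \eqref{e2}, and use \eqref{norm}, \eqref{convex} and $p\ge0$:
\begin{equation}\label{XX}
\Lb X\le C\ul dX+C(m_0+Y_*)\ul X+f,\qquad L\ul X\le d\,\ul X+Ce^{-cs}\ul d\,X+\ul f,
\end{equation}
with $f=\ul f=C$. Here $\int\phi_1\phi_2\le CY_*$ and $\int\ul\phi_1\ul\phi_2\le CY_*$. So $X\prec m_1$ and $\ul X\prec\ul m_1$.

Next take $X=\ell|\nabla\hat h|$ and $\ul X=\ell|\nabla\hat\hb|$. Differentiating \eqref{e1} by means of the last formula in \eqref{comm}, we obtain \eqref{XX} again. This time the sources are bounded by
\[
C\ell\big(|\hb||\nabla p|+|h||\nabla\pb|+|\nabla\cR|\big)\prec m_1\ul m_1 .
\]
This proves the first two bounds in \eqref{first}.

Finally take $X=\ell|\etab|$ and $\ul X=\ell|\eta|$. By \eqref{e4},
\[
\Lb X\le\ul dX+Ce^{-cs}z\,\ul X+f,\qquad L\ul X\le d\,\ul X+CX+\ul f,
\]
where $f\prec\ul m_1$ and $\ul f\prec m_1$. The initial values are $\prec1$ by Proposition \ref{data}. This proves \eqref{first}.

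\textbf{Curvature components and top order derivatives:}

\begin{proposition}\label{top}
There is a constant $A$, independent of $N$ and $\nu$, with the following property. If \eqref{boot} holds and $U$ is small in terms of $\nu$, then for every $N\ge5$
\[
\varrho^N\big(\|\nabla^{N-1}\psi\|+\|\nabla^{N-2}K\|\big)\le C_N\exp\big((A+C_N\sqrt\nu)\,t\big).
\]
\end{proposition}

\begin{proof}
It suffices to prove this at the upper corner of $Q$. In this proof, $\lesssim$ denotes an inequality with a constant of the form $C+C_N\sqrt\nu$. Every formula is also used in its mirror form.

\emph{Step 1: coefficients.} Define
\[
m(s)=1+\sup_{\tau\le\tau_*}\big(\|h\|_\infty+\nu^{-1}\|\varrho\nabla h\|_\infty\big),\qquad
\Lambda(s)=m^2+\sup_{\tau\le\tau_*}\|\omega\|_\infty+Nd,
\]
and their mirror images $\ul m(\tau)$, $\ul\Lambda(\tau)$. By \eqref{first}, $\varrho|\nabla h|\le Ce^{-\delta t/2}m_1$. Hence $\int\sup_\tau\|\varrho\nabla h\|_\infty^2\,ds\le CU^{\delta/2}$, which is at most $\nu^2$ for small $U$. The same holds for $\hb$. With \eqref{h0}--\eqref{om} and $Y^2\le C(1+\tau)$, this gives
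\begin{equation}\label{Lambda}
\int_0^{s_*}\Lambda+\int_0^{\tau_*}\ul\Lambda\le Ct_*+CNY_*\le C't_*+C_N .
\end{equation}

We have $h\ge(L\log\varrho-d)\gamma$ and $\hb\ge(\Lb\log\varrho-\ul d)\gamma$. Also $\partial_s\int f=\int(Lf+pf)$ for integrals over spheres. So if $\phi$ has rank $N-2$, $N-1$ or $N$, and $j\in\{0,1\}$, then \eqref{norm} gives
\begin{equation}\label{transport}
\partial_s\int w^j\varrho^{2N}|\phi|^2\le C\Lambda\int w^j\varrho^{2N}|\phi|^2+2\int w^j\varrho^{2N}\phi\cdot D\phi .
\end{equation}

\emph{Step 2: energies.} Put $T=w\nabla^N(p/w)$ and
\begin{align*}
E&=\varrho^{2N}\big(\|\nabla^{N-1}\bc\|^2+\|\sqrt w\,\nabla^{N-1}(K,\sig,\ul\mu)\|^2\big),\\
J&=\varrho^{2N}\big(\|T\|^2+\|\nabla^{N-1}\eta\|^2+\|\nabla^{N-2}K\|^2\big).
\end{align*}
We will differentiate $E$ and $\ul J$ in $\tau$, and $\ul E$ and $J$ in $s$. Let $\cV=e^{Ct_*}$ be an upper bound for the square root of the area of every sphere over $Q$. Set
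\[
\cG^2=J+\ul J+\cV^2,\qquad \cH=\varrho^N\|\nabla^Nh\|,\qquad
\cF=\varrho^N\|\sqrt w\,(\nabla^N\eta,\nabla^N\etab,\nabla^{N-1}K)\| .
\]

\emph{Step 3: products.} Give \emph{weight} $k$ to each of $\nabla^kh$, $\nabla^k\hb$, $\nabla^{k-1}\psi$ and $\nabla^{k-2}K$. Let $P_k$ denote a sum of contracted products of derivatives of $\psi$ and $K$, of total weight $k$. Let $P_k(h)$, $P_k(h,h)$ and $P_k(h,\hb)$ denote such sums in which each product also contains the indicated factors, possibly differentiated, again with total weight $k$.

Call a product \emph{principal} if exactly one of its factors has positive weight, and \emph{secondary} if at least two do. A prime on $P$ indicates that all its products are secondary.

In the Leibniz expansion of $\nabla^n$, where $\nabla w=w(\eta+\etab)$, a principal product arises only if all $n$ derivatives fall on one factor. In the commutator
\[
[D,\nabla^n]\phi=\sum_{i<n}\nabla^i[D,\nabla]\nabla^{n-1-i}\phi,
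\]
and likewise in $[\nabla,\nabla^n]\phi$, a principal product arises only if $\phi$ has weight zero and $i=n-1$. Thus, in all the formulas below, \emph{the principal products have coefficients bounded independently of $N$}.

Now consider a secondary product of weight $k\le N+1$. Bound any undifferentiated $h$ or $\hb$ by $m$ or $\ul m$. The other factors are, after scaling, derivatives $(\varrho\nabla)^{i_j}f_j$ of tensors
\[
f_j\in\{\varrho\nabla h/m,\ \ \varrho\nabla\hb/\ul m,\ \ \varrho\psi,\ \ \varrho^2K\},\qquad |f_j|\le\nu .
\]
Let $n_j=N-2$ if $f_j=\varrho^2K$, and $n_j=N-1$ otherwise. There are at least two such factors. So $\sum i_j\le N-1$, and $\sum i_j\le N-2$ if $K$ occurs. In either case $\sum i_j/n_j\le1$. By \eqref{Ham} and H\"older's inequality,
\begin{equation}\label{holder}
\Big\|\prod_j(\varrho\nabla)^{i_j}f_j\Big\|\le C_N\,\nu\,\cV^{\,1-\sum i_j/n_j}\prod_j\|(\varrho\nabla)^{n_j}f_j\|^{i_j/n_j}.
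\end{equation}
At weight $N$ the principal products are estimated directly. We conclude that
\begin{equation}\label{prod}
\begin{gathered}
\varrho^N\|P_N(h)\|+\varrho^{N+1}\|P'_{N+1}(h)\|\lesssim\cH+m\cG,\qquad \varrho^{N+1}\|P'_{N+1}\|\lesssim\cG,\\
\varrho^N\|P_N(h,h)\|\lesssim m\cH+m^2\cG,\qquad
\varrho^N\|P_N(h,\hb)\|\lesssim\ul m\cH+m\ul\cH+m\ul m\cG .
\end{gathered}
\end{equation}

For $P'_{N+2}$, use \eqref{holder} with each $n_j$ increased by one. This gives
\[
\varrho^{N+2}\|P'_{N+2}\|\le C_N\nu\big(\cV+(\min\lambda)^{-1/2}\cF\big).
\]
On each sphere $\max\lambda\le e^{2\delta t}\min\lambda$ by \eqref{boot}. So \eqref{err} implies $\max\lambda\le(\min\lambda)^{1/2}\le1$ for small $U$. Hence
\begin{equation}\label{prod2}
\varrho^N\|wP'_{N+2}\|\lesssim\cG+\cF .
\end{equation}

\emph{Step 4: elliptic estimates.} We claim that
\begin{equation}\label{ellip}
\cH\lesssim E^{1/2}+m\cG,\qquad \cF\lesssim E^{1/2}+\ul E^{1/2}+\cG .
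\end{equation}
We have $\dv\hat h=\bc+\frac12\nabla p$ and
\[
\nabla^Np=T+p\nabla^{N-1}(\eta+\etab)+P'_N(h).
\]
Therefore
\[
\dv\nabla^{N-1}\hat h=\nabla^{N-1}\bc+\tfrac12T+h*(\nabla^{N-1}\psi,\nabla^{N-2}K)+P_N'(h).
\]
Apply \eqref{Boch} to $\nabla^{N-1}\hat h$. By \eqref{holder} and \eqref{Ham}, the secondary products and the curvature term in \eqref{Boch} contribute a sum of terms
\[
C_N\sqrt\nu\,\cH^\vartheta(m\cG)^{1-\vartheta},\qquad 0\le\vartheta\le\frac{N-2}{N-1}.
\]
By Young's inequality this sum is at most $\frac12\cH+C_N\sqrt\nu\,m\cG$. This proves the first bound.

For the second, apply \eqref{Boch} to $\sqrt w\,\nabla^{N-1}\eta$, using $\dv\eta=K-\mu$ and $\curl\eta=\sig$, and then do the same for $\etab$. The errors are $\sqrt wP'_{N+1}$ and the curvature term in \eqref{Boch}. Since $\lambda\le1$, they contribute $\lesssim\cG$.

\emph{Step 5: transport estimates.} By \eqref{e3}, $L(p/w)=-|h|^2/w$. Commuting this equation, \eqref{e4} and \eqref{eK}, we get
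\[
DT=\omega T+P_N(h,h),\qquad D\nabla^{N-1}\eta=P_N(h),\qquad D\nabla^{N-2}K=P_N(h).
\]
By \eqref{transport}, \eqref{prod} and \eqref{ellip},
\begin{equation}\label{J}
\partial_sJ\lesssim\Lambda J+J^{1/2}(m\cH+m^2\cG)\lesssim\Lambda\cG^2+E .
\end{equation}

\emph{Step 6: energy estimates.} Commuting \eqref{ebeta}, \eqref{eK} and \eqref{emu} with $\nabla^{N-1}$ gives
\begin{align*}
\Db\nabla^{N-1}\bc_A&=w\big(\nabla_A\nabla^{N-1}K+\varepsilon_{BA}\nabla^B\nabla^{N-1}\sig\big)+wP'_{N+2}+P_N(h,\hb),\\
D\nabla^{N-1}(K,\sig,\mu)&=\big(\dv\nabla^{N-1}\bc,\ \curl\nabla^{N-1}\bc,\ 0\big)+h*(\nabla^N\psi,\nabla^{N-1}K)+P'_{N+1}(h).
\end{align*}
Insert the first equation into the mirror image of \eqref{transport} with $j=0$, and the second into \eqref{transport} with $j=1$. The terms with an extra derivative add up to
\[
2\varrho^{2N}\int w\,\nabla_A\big(\nabla^{N-1}K\cdot\nabla^{N-1}\bc^A+\varepsilon^{AB}\nabla^{N-1}\sig\cdot\nabla^{N-1}\bc_B\big).
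\]
Integrate by parts and use $\sqrt w|\psi|\le1$. This term is then at most $CE^{1/2}\ul E^{1/2}$. Adding the mirror image and using \eqref{prod} and \eqref{prod2}, we obtain
\begin{align*}
\partial_\tau E+\partial_s\ul E\lesssim{}&\ul\Lambda E+E^{1/2}\big(\ul m\cH+m\ul\cH+m\ul m\cG+\cF\big)\\
&+\ul E^{1/2}\big(m\cF+\cH+m\cG+E^{1/2}\big)+\text{mirror image}.
\end{align*}
Now use \eqref{ellip}, the Cauchy--Schwarz inequality, $1\le m^2\le\Lambda$ and $1\le\ul m^2\le\ul\Lambda$:
\begin{equation}\label{E}
\partial_\tau E+\partial_s\ul E\lesssim\ul\Lambda E+\Lambda\ul E+\Lambda\ul\Lambda\,\cG^2 .
\end{equation}

\emph{Step 7: Gr\"onwall's inequality.} Put $\cE=E+\Lambda\ul J$ and $\ul\cE=\ul E+\ul\Lambda J$. Recall that $\Lambda$ depends only on $s$, and $\ul\Lambda$ only on $\tau$. So \eqref{J} and \eqref{E} combine to
\[
\partial_\tau\cE+\partial_s\ul\cE\le\Gamma\big(\ul\Lambda\cE+\Lambda\ul\cE+\Lambda\ul\Lambda\cV^2\big),\qquad\Gamma=C+C_N\sqrt\nu .
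\]
With $W=\exp(-\Gamma\int_0^s\Lambda-\Gamma\int_0^\tau\ul\Lambda)$ this becomes
\[
\partial_\tau(W\cE)+\partial_s(W\ul\cE)\le\Gamma W\Lambda\ul\Lambda\cV^2 .
\]
By Proposition \ref{data}, the fluxes of $\cE$ on $H_0$ and of $\ul\cE$ on $\Hb_1$, and the initial values of $J$ and $\ul J$, are at most $C_Ne^{Ct_*}$. Integrating over $Q$ and using \eqref{Lambda}, we get
\[
\int_0^{s_*}\cE(\tau_*,s)\,ds+\int_0^{\tau_*}\ul\cE(\tau,s_*)\,d\tau\le C_N\exp\big((C+C_N\sqrt\nu)t_*\big).
\]
Finally, \eqref{J} reads $\partial_sJ\lesssim\Lambda J+\cE+\Lambda\cV^2$. One more application of Gr\"onwall's inequality gives a bound of the same form for $J(\tau_*,s_*)$, and likewise for $\ul J(\tau_*,s_*)$.
\end{proof}

\textbf{Closing the bootstrap assumptions:}
Given $N$, choose $\nu$ so that $C_N\sqrt\nu\le1$. By Proposition \ref{top}, \eqref{Ham} and \eqref{Sob},
\[
\|(\varrho\nabla)^{N-3}(\varrho\psi)\|_\infty+\|(\varrho\nabla)^{N-4}(\varrho^2K)\|_\infty\le C_Ne^{A't},
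\]
with $A'$ independent of $N$. By \eqref{first}, $\varrho|\psi|\le Ce^{-\delta t/2}$. If $N$ is large in terms of $A'/\delta$, then \eqref{LK} gives
\[
\varrho^{k+1}|\nabla^k\psi|\le C_Ne^{-\delta t/4}\qquad(k\le2).
\]
In particular $\ell^2|\nabla\psi|\le C_Ne^{7\delta t/4}$. By \eqref{emu},
\[
|\Lb\ul\mu|\le C\ul d\,(|\ul\mu|+|\nabla\psi|)+C|\nabla\hb||\psi| .
\]
With \eqref{first} and Proposition \ref{data}, this yields $\ell^2|\ul\mu|\prec C_Ne^{7\delta t/4}$. Hence $\varrho^2|K|\le C_Ne^{-\delta t/5}$. For large $N$, \eqref{LK} then gives $\varrho^3|\nabla K|\le C_Ne^{-\delta t/10}$.

Fix such an $N$. The last sum in \eqref{boot} is at most $C_NU^{\delta/10}$, which is less than $\nu/2$ if $U\le\epsilon$ and $\epsilon$ is small. All the bootstrap assumptions are now improved. We have used only finitely many of the $M_k$.

\textbf{Existence:}
Fix $s_*$. By Proposition \ref{data}, \eqref{boot} holds strictly on $H_0$. By Theorem \ref{local}, a solution satisfying \eqref{boot} exists for small $\tau$. Suppose that it exists and satisfies \eqref{boot} on $[0,\tau_1)\times[0,s_*]$, with $\tau_1<\infty$. We show that it extends smoothly to $\tau=\tau_1$.

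Proposition \ref{top} holds for every $N$ with our fixed $\nu$. So all angular derivatives of $\psi$ and $K$ are bounded. On this finite interval we may replace $y$ by the left side of (A3), which is bounded; so $h$ and $\hb$ are bounded by \eqref{h0}. Commuted with $\nabla^k$, equations \eqref{e1} and \eqref{e2} form a linear system for $(\nabla^kh,\nabla^k\hb)$ of the type in Proposition \ref{goursat}. By induction on $k$ its coefficients and sources are bounded, and hence so is its solution. Integrating \eqref{e5}, \eqref{e6} and $\partial_\tau\gamma=2\hb$, we bound all angular coordinate derivatives of
\[
\gamma,\quad \log w,\quad b,\quad h,\quad \hb,\quad \eta,\quad \etab,\quad \omega,\quad \ul\omega .
\]

Now induct on the number $j$ of derivatives in $(\tau,s)$. The equations express each derivative of order $j$ of this list through lower ones, except for $\partial_s^j(h,\omega,b)$ and $\partial_\tau^j(\hb,\ul\omega)$. These, and their angular derivatives, satisfy linear transport equations with bounded coefficients and sources. So all derivatives are bounded, and the solution is smooth up to $\tau=\tau_1$.

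Apply Theorem \ref{local} to the cone $\{\tau=\tau_1\}$, parametrized affinely, and to the remaining part of $\Hb_1$. Continue $v$ by solving the eikonal equation. This extends the solution past $\tau_1$, and \eqref{boot} persists because it was strictly improved. Thus the solution exists for all $\tau$. Since $s_*$ was arbitrary and the solution is unique, it exists in the whole strip.

The estimates in Theorem \ref{main} follow from \eqref{p}, $\int|\pb|\,d\tau\le C$, \eqref{Om} and \eqref{h0}. The affine parameter on $H_u$ is $\int\Omega^2dv$, which is unbounded by \eqref{Om}. The area of $S_{u,v}$ is at least $\ell^2/C\ge v/C$. \qed

\section{Proof of Theorem \ref{sing}}\label{sec:p2}

Let $\kappa=\frac1r-\frac12$, and take $\delta=\min(a,\kappa)/10$ in Section \ref{sec:p1}. Fix $v=e^s$. In this section constants may depend on $U$ and $v$.

Let $\Theta^\tau$ be the diffeomorphism of $\mathbb S^2$ obtained by following the generators of $H_u$ from $S_{u,1}$ to $S_{u,v}$. By \eqref{e6} and \eqref{boot}, $|[\Lb,L]|\le Ce^{-(1-2\delta)\tau}$. By \eqref{h0}, the flow of $L$ and its inverse stretch lengths by at most $e^{CY}$, and $e^{-CY}\gr\le\gamma\le e^{CY}\gr$. The variation formula for flows therefore gives
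\[
|\partial_\tau\Theta^\tau|_{\gr}+|\partial_\tau(\Theta^\tau)^{-1}|_{\gr}\le Ce^{-(1-3\delta)\tau}.
\]
So $\Theta^\tau$ and its inverse converge uniformly, and the limit $\Theta_v$ is a homeomorphism.

The point $\theta_\tau=(\Theta^\tau)^{-1}\Theta_v(\theta)$ is within $Ce^{-(1-3\delta)\tau}$ of $\theta$. By \eqref{duhamel} and Proposition \ref{data}, $\pb(\tau,0,\cdot)$ has Lipschitz constant at most $Ce^{\delta\tau}$ with respect to $\gr$. Integrating $L\pb=-p\pb+\cR$ from $\theta_\tau$ and using \eqref{err}, we obtain
\begin{equation}\label{propagate}
\pb(\tau,s,\Theta_v(\theta))=e^{-\int p}\,\pb(\tau,0,\theta)+O(e^{-(1-4\delta)\tau}),\qquad c\le e^{-\int p}\le1 .
\end{equation}

Suppose that $\hat\chib\notin L^r$ along the generator $\theta$ of $\Hb_1$. Then there are $u_j\to U$ with
\[
\int_0^{u_j}|\chib|^2\,du\ge(U-u_j)^{-\kappa}.
\]
Otherwise, H\"older's inequality on the intervals where $U-u\simeq2^{-i}$ would give $\int|\chib|^r\,du\le C\sum_i2^{-i(1/2-r/4)}<\infty$. By the Raychaudhuri equation, $\pb(\tau_j,0,\theta)\le-ce^{-(1-\kappa)\tau_j}$ for large $j$. By \eqref{propagate}, the same holds at $(\tau_j,s,\Theta_v(\theta))$.

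The geodesic generator of $\Hb_v$ is $\Omega^{-2}\partial_u$. Its affine length $\int\Omega^2du$ is finite by \eqref{Om} and \eqref{Y}. Its expansion $\pb/((U-u)\Omega^2)$ is decreasing, and at $\tau_j$ it is at most $-ce^{(\kappa-\delta)\tau_j}$. So the expansion tends to $-\infty$.

Let $\Phi=(\det\gamma)^{1/4}$, which is bounded above and below along the generator. With respect to the affine parameter, $\Phi'\to-\infty$, and $-2\Phi''/\Phi$ is the square of the shear. So the shear is not square integrable. If $\ul\alpha$ were integrable, then the Jacobi fields and their derivatives would be bounded in a parallel frame. Then $(\Phi^2)'$ would be bounded, a contradiction.

Finally, suppose $y\in L^1$. Then $Y$ is bounded and $\ul d\in L^1$. By \eqref{h0}, \eqref{om} and \eqref{e6}, the $\tau$ derivatives of $\gamma$, $\log\Omega$ and $b$ have integrable majorants, locally uniformly in $v$. So $g$ extends continuously to $u=U$. \qed

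\begin{remark}
For the examples of Section \ref{sec:data}, integrating the mirror image of \eqref{e1} in the same way gives
\[
|\hat\hb|(\tau,s,\Theta_v(\theta))\ge c\,\varphi(\theta_\tau)(1+\tau)^{-q}-CzY .
\]
Here $zY=o(\tau^{-q})$, because $q>\frac12$. So for $q\le1$ the shear is non-integrable on every $\Hb_v$, and not just initially.
\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{sec:p3}

Fix a large integer $Z$. We construct data whose development must have $\tr\chi<0$ at a point of $H_{2/Z}$. By the Raychaudhuri equation, that cone cannot be both smooth and complete. It then suffices to take $Z>2/U$, provided that the constants in (A1)--(A5) do not depend on $Z$.

We choose parameters in the order $Z$, $n\gg1$, $\iota\ll1$, $R\gg1$. We work in coordinates rescaled by $1/R$, in which the corner is at $v=1/R$. The data are Minkowskian on the ingoing cone and for $v\le\frac12$. So the solution is Minkowskian for $v\le\frac12$.

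\textbf{The data:}
On a disc, let $\Xi,\Xi'$ be an orthonormal basis of the trace-free $\gr$-symmetric endomorphisms, and let $x$ be a function with $|dx|\ge2$. Let $0\le\varphi\le1$ be supported in the disc and equal to $1$ on a smaller disc, which we call the plateau. Building $\varphi$ from $e^{-1/x}$ in the usual way, we may assume
\begin{equation}\label{flat}
|\partial_\theta^k\varphi|\le C_{k,\vartheta}(1-\varphi)^{1-\vartheta}\qquad(k\ge1,\ 0<\vartheta<1).
\end{equation}
Choose $f_1\in C_c^\infty(\frac12,1)$ with $\int vf_1\,dv=1$, and $f_2\in C_c^\infty(0,1)$ with $\int f_2'^2=8$. Put $\Xi_n=\cos(nx)\Xi+\sin(nx)\Xi'$ and
\[
\gamma=\Phi^2\gr\,e^\Psi,\qquad
\Psi=Zn^{-2}f_1(v)\,\varphi\,\Xi_n+B\iota^{1/2}f_2\Big(\frac{v-1}\iota\Big)\varphi\,\Xi ,
\]
where $B\in[\frac12,2]$. The second term is a short pulse in the sense of Christodoulou \cite{Chr}.

The constraint is $\partial_v^2\Phi=-\frac12|\hat\chi|^2\Phi$ with $|\hat\chi|=\frac12|\partial_v\Psi|$. So $\Phi$ depends on $\theta$ only through $\varphi^2$. Let $v_1=1+\iota$. For $n$ large and $\iota$ small,
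\[
\Phi(v_1)=1+o(1),\qquad\partial_v\Phi(v_1)=1-B^2\varphi^2+o(1),
\]
in $C^1$ as functions of $\varphi^2$. Choose $B$ near $1$ so that $\partial_v\Phi(v_1)=1/R$ on the plateau. Then
\begin{equation}\label{slope}
\partial_v\Phi(v_1)\ge\frac1R+\frac{1-\varphi}2\quad\text{everywhere.}
\end{equation}
The function $\Phi$ is concave in $v$, and linear for $v\ge v_1$. So $H_0$ is complete and expanding.

\textbf{Negative expansion:}
By \eqref{e4}, $\partial_v(\Phi^2\eta)=\Phi^2(\dv\hat\chi-\frac12\nabla\tr\chi)$ on $H_0$. On $[\frac12,1]$ we have $\Phi=v+O(n^{-4})$ in every $C^k$, and $\Psi=O(n^{k-2})$ in $C^k$. Hence, as $n\to\infty$,
\[
\eta|_{v=1}=-Zn^{-2}\dv_{\gr}(\varphi\,\Xi_n)+o(1)\qquad\text{in }C^1 .
\]
So $\eta=o(1)$, and on the plateau $\dv\eta=Z\,\Xi_n(dx,dx)+o(1)$. The last expression oscillates with amplitude $Z|dx|^2/\sqrt2$. It is therefore below $-2Z$ at some point $\theta_0$ inside the plateau.

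The pulse changes $\eta$ by $O(\iota^{1/2})$ in $C^1$. At $v=v_1$ we have $\Psi=0$, so $K=\Phi^{-2}>0$ on the plateau. Thus at $(0,v_1,\theta_0)$, by \eqref{e2},
\[
\tr\chi\le\frac3R,\qquad
\partial_u(\Omega\tr\chi)=2(\dv\eta+|\eta|^2-K)-\tr\chi\tr\chib\le-2Z+O(R^{-1}).
\]
Once $Z,n,\iota$ are fixed, the data on $[\frac12,v_1]$ are bounded in $C^\infty$ uniformly in $R$. By Theorem \ref{local}, the solution exists and is uniformly smooth in a strip of width independent of $R$. At $u=2/(ZR)$ we get
\[
\Omega\tr\chi\le\frac3R-\frac4R+O(R^{-2})<0
\]
for large $R$. In the original coordinates this is $u=2/Z$.

\textbf{The hypotheses:}
Conditions (A3) and (A5) hold uniformly, with $y=2e^{-\tau}$. Condition (A1) is scale invariant. It holds uniformly because $\int\|\hat\chi\|_\infty^2dv\le C$ and $0<v\tr\chi\le C$.

Let $\ell=v$ for $v\le\frac12$, and continue it by
\[
\frac{\ell'}{\ell}=-\|\hat\chi\|_\infty\ \text{ on }[\tfrac12,v_1],\qquad
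\frac{\ell'}{\ell}=\frac1{2R+v-v_1}\ \text{ for }v\ge v_1 .
\]
By \eqref{slope}, $\chi\ge(\ell'/\ell)\gamma$ and $\ell^2\tr\chi\ge c/R$, with $c$ an absolute constant. Scaling back multiplies $\ell^2\tr\chi$ by $R$. This gives (A2) with $a=0$.

For $v\ge v_1$ we have $\chi=(\partial_v\Phi/\Phi)\gamma$, $\Phi\ge c\ell$, and $\Phi\ge c\,(1+v(1-\varphi))$. By \eqref{flat}, for $k\ge1$ and every $\vartheta\in(0,1)$,
\[
|\partial_\theta^k\Phi|+v|\partial_\theta^k\partial_v\Phi|\le C_{k,\vartheta}\,v^\vartheta\,\Phi .
\]
Hence $|(\ell\nabla)^k\chi|\le C_kv^{-3/4}$. Therefore
\[
\int\|(\ell\nabla)^k\chi\|_\infty^2\,dv\le I_k(Z),
\]
where $I_k(Z)$ depends on $Z,n,\iota$ but not on $R$. Scaling back divides this integral by $R$. Choose $R=R(Z)\ge\max_{k\le Z}I_k(Z)$. Then, for each $k$, the quotient $I_k(Z)/R(Z)$ is bounded as $Z$ varies. So (A4) holds with constants independent of $Z$. \qed

\end{document}
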